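\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,enumitem}

\newtheorem*{thmw}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}

\title[Quotients by reflection-rotation groups]{A classification-free proof of Lange's theorem on reflection-rotation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lange proved that the quotient of $\R^n$ by a finite orthogonal group is a piecewise linear manifold, possibly with boundary, exactly when the group is generated by reflections and rotations. We replace the classification of these groups, and the case analysis built on it, by one inductive smoothing construction.
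\end{abstract}
\maketitle

\section{Introduction}

An element of $\Or_n$ is a \emph{reflection} if its fixed space has codimension one. It is a \emph{rotation} if its fixed space, then called its \emph{axis}, has codimension two. A finite subgroup of $\Or_n$ generated by such elements is a \emph{reflection-rotation group}. The orbit space of any finite subgroup of $\Or_n$ has a natural piecewise linear (PL) structure (Section~\ref{sub:pl}). We give a new proof of the following result of Lange \cite{La}.

\begin{thmw}
Let $G<\Or_n$ be finite. Then $\R^n/G$ is a PL manifold, possibly with boundary, if and only if $G$ is a reflection-rotation group. For such a group, $\R^n/G$ is PL homeomorphic to $\R^{n-1}\times\R_{\geq0}$ if $G$ contains a reflection, and to $\R^n$ otherwise.
\end{thmw}

The difficulty lies in the if direction. Mikha\^ilova \cite{Mi} treated many groups in the topological category. Lange's proof goes through the classification of reflection-rotation groups \cite{LM}, family by family and exception by exception. It also uses the three-dimensional Poincar\'e conjecture, its equivariant version, the generalized Poincar\'e conjecture, and a computation with a fundamental domain in dimension five. A proof without the classification is asked for in \cite[Section~7]{La} and in \cite[Section~2.9.3]{BS}. We know of no earlier one.

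Our starting point is that a rotation creates a cone angle less than $2\pi$ in the quotient, and hence positive curvature. We round off the axes, and then their intersections in order of increasing codimension, keeping the curvature operator almost nonnegative. When we reach an intersection, its link has become an orbifold with positive curvature operator. By a theorem of B\"ohm and Wilking \cite{BW} the link is a quotient of a sphere, and generation by rotations forces it to be a sphere. An expanding Ricci soliton of Deruelle \cite{Der} then rounds off the cone over the link, and the induction continues. The resulting homeomorphism is subanalytic, so the PL statement follows from a theorem of Shiota and Yokoi \cite{SY}. These three general theorems are the only deep results we use. We need neither Perelman's work nor the h-cobordism theorem, and no exceptional group or dimension has to be examined.

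The idea of smoothing nonnegatively curved polyhedral spaces with control on the curvature tensor goes back to Petrunin \cite{Pe}. It was carried out in dimension three, with the help of the Ricci flow, in \cite{LMPS}. Deruelle's solitons were glued into isolated cone points by Gianniotis and Schulze \cite{GS}, and along closed curves by Lavoyer \cite{Lav}. What we add is Lemma~\ref{lem:glue}. It lets the size of the soliton vary along a stratum, so that the metric remains an exact cone around all deeper strata.

\section{Notation}

The Euclidean distance is denoted by $d$, and Euclidean derivatives by $D$. A map $\Psi$ is \emph{homogeneous} if $\Psi(tx)=t\Psi(x)$ for $t\geq0$. Analytic means real analytic. We fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ near $(-\infty,\frac12]$ and $0$ near $[1,\infty)$.

For symmetric bilinear forms $A,B$ on a vector space $T$ we define a symmetric bilinear form $A\wedge B$ on $\Lambda^2T$ by polarizing
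\[
(A\wedge A)(u\wedge v,u'\wedge v')=A(u,u')A(v,v')-A(u,v')A(v,u').
\]
We regard the curvature operator $\Rm_g$ of a metric $g$ as a form on $\Lambda^2T$, with $\Rm_g=g\wedge g$ on the unit sphere. For a function $\kappa$, the inequality $\Rm_g\geq\kappa$ means $\Rm_g\geq\kappa\,g\wedge g$.

\section{Preliminaries}

\subsection{PL quotients and subanalytic maps}\label{sub:pl}

Let $G<\Or_n$ be finite, and let $\Lambda$ be the boundary of a $G$-invariant convex polytope with the origin in its interior. After repeated barycentric subdivision, $\Lambda/G$ is a simplicial complex and $\Lambda\to\Lambda/G$ is simplicial \cite[III.1]{Br}. Extending this map linearly over the cones on the simplices identifies $\R^n/G$ with the open cone over $\Lambda/G$. This gives the PL structure meant in the theorem, the one for which the projection from $\R^n$ is PL.

A map is \emph{subanalytic} if its graph is. Analytic and PL maps are subanalytic. So are compositions of continuous subanalytic maps, and images of closed subanalytic sets under proper subanalytic maps \cite{BM}.

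\begin{thm}[Shiota--Yokoi \cite{SY}]\label{thm:SY}
Subanalytically homeomorphic compact polyhedra are PL homeomorphic.
\end{thm}

\begin{lem}\label{lem:pl}
Let $X$ be $\R^n$ or $\R^{n-1}\times\R_{\geq0}$. If a homogeneous subanalytic map $\Psi:\R^n\to X$ induces a homeomorphism $\R^n/G\to X$, then $\R^n/G$ is PL homeomorphic to $X$.
\end{lem}

\begin{proof}
The map $\Psi/\|\Psi\|_1$ induces a homeomorphism from $\Lambda/G$ to the polyhedron $\{x\in X:\|x\|_1=1\}$. Its graph is a PL image of the graph of $\Psi/\|\Psi\|_1$ over $\Lambda$, so it is subanalytic. Apply Theorem~\ref{thm:SY} and pass to open cones.
\end{proof}

\subsection{Curvature formulas}

If $A,B\geq0$, then $A\wedge B\geq0$, as one sees by writing both as sums of squares. Expanding $(A'+A)\wedge(B'\mp B)+(A'-A)\wedge(B'\pm B)$ therefore gives
\begin{equation}\label{eq:mono}
\pm A\leq A'\ \text{ and }\ \pm B\leq B'\quad\Longrightarrow\quad \pm A\wedge B\leq A'\wedge B'.
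\end{equation}
A warped product $g_0+\omega^2h$, with $\omega$ a positive function on the base, has curvature
\begin{equation}\label{eq:warp}
\Rm_{g_0}-2\omega\,\nabla^2\omega\wedge h+\omega^2\bigl(\Rm_h-\langle d\omega,d\omega\rangle\,h\wedge h\bigr).
\end{equation}
This formula and the Gauss equation also hold for indefinite metrics \cite[Chapters~4 and~7]{ON}.

\subsection{Two results from the Ricci flow}

The orbifold version of the B\"ohm--Wilking theorem reads as follows; see \cite[Theorem~1, the paragraph after it, and Proposition~5.2]{BW}.

\begin{thm}[B\"ohm--Wilking]\label{thm:BW}
A compact connected Riemannian orbifold of dimension $l\geq3$ with positive curvature operator is diffeomorphic, as an orbifold, to the quotient of $S^l$ by a finite subgroup of $\Or_{l+1}$.
\end{thm}

The next result is \cite[Theorem~1.3]{Der}, with coordinates at infinity chosen as in \cite[Section~2.1]{GS}.

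\begin{thm}[Deruelle]\label{thm:Der}
Let $(Y,h)$ be a closed simply connected Riemannian manifold of dimension at least two with $\Rm_h\geq1$, and put $c=dr^2+r^2h$. There are a complete Riemannian manifold $(N,g_N)$, a function $f$ on $N$, and a diffeomorphism $\iota$ from some $(r_0,\infty)\times Y$ onto the complement of a compact subset of $N$, such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Rm_{g_N}\geq0$, $\nabla^2f=\mathrm{Ric}+\frac12g_N$ and $|df|^2=f-\mathrm{scal}$;
\item $f\circ\iota=r^2/4$, and $\iota$ maps rays to gradient lines of $f$;
\item $r^j|\nabla_c^j(\iota^*g_N-c)|_c\to0$ as $r\to\infty$, for every $j\geq0$.
\end{enumerate}
These data are unique up to isometry and the choice of $r_0$.
\end{thm}

Here uniqueness refers to the soliton together with its identification with the cone at infinity. Let $\gamma$ be an isometry of $Y$. Comparing $\iota$ with $\iota\circ(\mathrm{id}\times\gamma)$ shows that $\gamma$ extends to an isometry of $N$ preserving $f$. The extension is unique, being prescribed on an open set. Thus every group of isometries of $Y$ acts on $(N,g_N,f)$, and $\iota$ is equivariant. This consequence of Deruelle's theory is well known; compare \cite[Section~6]{GS} and, for actions that are not free, \cite{Lai,LP}.

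\section{The only-if direction}

This is a standard general position argument. Suppose that $\R^n/G$ is a PL manifold, possibly with boundary. Let $G'\triangleleft G$ be generated by the reflections and rotations in $G$. Let $Z$ be the union of those fixed spaces of elements of $G$ that have codimension at least three. The isotropy groups of points outside $Z$ lie in $G'$. Hence $G/G'$ acts freely on the connected space $(\R^n\setminus Z)/G'$. The quotient $(\R^n\setminus Z)/G$ is the complement of a closed subpolyhedron of codimension at least three in a contractible PL manifold. It is simply connected, by general position in the interior of that manifold \cite[Chapter~5]{RS}. Therefore $G=G'$.

\section{Methods for the if direction}

We first round off a single cone, then a family of cones. Finally we choose the neighborhoods in which this will be done.

\subsection{Caps}

Let a finite group $\Gamma$ act orthogonally on $\R^k$, $k\geq2$, and let $h$ be an invariant metric on $S^{k-1}$. Write $r$ for the Euclidean norm and $c=dr^2+r^2h$ for the cone metric on $\R^k\setminus\{0\}$. A \emph{cap} for $h$ is a smooth invariant metric $b$ on $\R^k$ such that
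\begin{enumerate}[label=(C\arabic*)]
\item $\Rm_b\geq0$;
\item $r^j|\nabla_c^j(b-c)|_c\to0$ as $r\to\infty$, for $j=0,1,2$;
\item some smooth proper invariant function $f\geq1$ satisfies $\nabla_b^2f>0$ and $|df|_b^2\leq4f$.
\end{enumerate}
Note that (C1) and (C2) imply $\Rm_c\geq0$.

For $k=2$ and $0<a\leq1$, the metric $h=a^2d\vartheta^2$ has the cap
\begin{equation}\label{eq:2d}
b=\alpha(r)^2dr^2+r^2h,
\end{equation}
where $\alpha$ is smooth, nondecreasing, equal to $a$ near $0$ and equal to $1$ near infinity. Its curvature is $\alpha'/(r\alpha^3)$, and one can take $f=1+(\int_0^r\alpha)^2$.

\begin{lem}\label{lem:cap}
Let $Y$ be a closed simply connected analytic manifold of dimension $k-1\geq2$ with an analytic action of a finite group $\Gamma$. Let $h$ be a smooth invariant metric with $\Rm_h\geq1$. Then there is an analytic diffeomorphism $\phi:Y\to S^{k-1}$ that makes the action orthogonal and for which $\phi_*h$ has a cap.
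\end{lem}

\begin{proof}
Take $(N,g_N,f,\iota)$ from Theorem~\ref{thm:Der}, with its $\Gamma$-action. The function $f$ is proper and has positive Hessian, so its only critical point is a nondegenerate minimum $o$. Hence $\Gamma$ acts orthogonally on $T_oN=\R^k$. Extend an equivariant Morse chart at $o$ \cite[Lemma~4.1]{Wa} along an invariant gradient-like field for $f$ that is radial near $o$ and equals $\nabla f$ near infinity. After a radial reparametrization, this gives an equivariant diffeomorphism $\Theta:\R^k\to N$ which, for large $r$, satisfies $f\circ\Theta=r^2/4$ and maps rays to gradient lines. By (ii), there is an equivariant diffeomorphism $\phi_0:Y\to S^{k-1}$ with
\[
\iota(r,\theta)=\Theta(r\phi_0(\theta))\qquad\text{for large }r.
\]
Approximate $\phi_0$ in $C^1$ by an analytic map to $\R^k$ \cite[Chapter~2, Section~5]{Hi}, average over $\Gamma$, and normalize. The result is an equivariant analytic diffeomorphism $\phi$, equivariantly isotopic to $\phi_0$ by normalized linear interpolation. Inserting this isotopy into $\Theta$ on an annulus, we may assume that the displayed identity holds for $\phi$. Then $\Theta^*g_N$ is a cap, with the function $1+f\circ\Theta$ in (C3).
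\end{proof}

\begin{lem}\label{lem:P}
Let $b$ be a cap, let $u:\R^k\to\R$ be continuous with $u\to0$ at infinity, and let $\eta>0$. There is a smooth invariant function $P$ with compact support such that $\nabla_b^2P\geq(u-\eta)b$.
\end{lem}

\begin{proof}
Choose $a>0$ with $a\nabla^2f\geq ub$ on the compact set $\{u\geq\eta/2\}$. Put $P=\psi(f)$, where $\psi(t)=-a\int_t^\infty\chi(\tau\log s)\,ds$. Then $\psi'\geq0$. For small $\tau>0$ we have $\psi'(f)=a$ near that compact set, and $4t|\psi''(t)|\leq\eta/2$ everywhere. The claim follows from (C3) and $\nabla^2P=\psi'\nabla^2f+\psi''df^2$.
\end{proof}

\subsection{Gluing caps of varying size}

Let $U$ be an open subset of a Euclidean space with metric $e=|dy|^2$. Let $\lambda:U\to(0,\infty)$ be smooth, with
\begin{equation}\label{eq:lambda}
|d\lambda|\leq1,\qquad|D^j\lambda|\leq C_0\lambda^{1-j}\quad(j=2,3,4).
\end{equation}
Then the symmetric matrix $H=\lambda D^2\lambda$ is bounded. We regard $H$ and its square $H^2$ as bilinear forms on $U$. For $(y,w)\in U\times\R^k$ put $r=|w|$ and $\zeta=w/\lambda(y)$. A \emph{$\lambda$-tensor} is a tensor on $\{w\neq0\}$ of the form
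\begin{equation}\label{eq:tensor}
\lambda^2\,\zeta^*\xi+(u\circ\zeta)\,H^2 .
\end{equation}
Here $\xi$ is a symmetric $2$-tensor and $u$ is a function on $\R^k\setminus\{0\}$, both smooth, $\Gamma$-invariant and zero outside the unit ball.

\begin{lem}\label{lem:glue}
Suppose that $h$ has a cap, and let $\delta>0$. There is a $\lambda$-tensor $E$, zero for $r\geq\lambda/2$, such that $e+c+E$ extends to a smooth Riemannian metric $g$ on $U\times\R^k$ with $\Rm_g\geq-\delta\lambda^{-2}$.
\end{lem}

\begin{proof}
Let $b$ be the cap. On $\R^k$, with coordinate $z$, define
\[
F=\tfrac12|z|^2,\qquad\beta=|dF|_b^2-2F,\qquad B=\nabla_b^2F-b,\qquad\sigma=|B|_b .
\]
With $c$ in place of $b$, both $\beta$ and $B$ would vanish. So (C2) gives $\beta=o(|z|^2)$ and $\sigma\to0$ at infinity. Fix $\eta\in(0,1)$. By Lemma~\ref{lem:P} there is a compactly supported invariant $P$ with
\begin{equation}\label{eq:P}
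\nabla_b^2P\geq(\sigma^2/\eta-\eta)\,b .
\end{equation}
For small $\eps>0$ put $\mu=\eps\lambda$ and $z=w/\mu$, and let
\begin{gather*}
v=\mu^2z^*b,\qquad Q=H^2+v,\\
E=\chi(2r/\lambda)\,\mu^2z^*(b-c)-\eps^2P(z)\,Q .
\end{gather*}
Since $z=\zeta/\eps$, this is a $\lambda$-tensor, and it vanishes for $r\geq\lambda/2$. Its first term inserts the cap at scale $\mu$. The second will compensate for the negative curvature caused by the variation of $\mu$. From now on $o(\cdot)$ and $O(\cdot)$ refer to $\eps\to0$ and are uniform in the point.

\emph{Step 1: the region $\lambda/4\leq r\leq\lambda/2$.} Here $P(z)=0$. Rescale so that $\lambda=1$ at the given point. By (C2) and \eqref{eq:lambda}, the $2$-jet of $E$ there is $o(1)$. Since $\Rm_{e+c}\geq0$, we get $\lambda^2\Rm_g\geq-o(1)$.

\emph{Step 2: the region $r\leq\lambda/4$, without the second term.} In the coordinates $(y,z)$ the metric $e+c$ becomes $e+2\,d\mu\,d(\mu F)+\mu^2c$. Hence $g=\hat g-\eps^2PQ$, where
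\[
\hat g=e+2\,d\mu\,d(\mu F)+\mu^2b=e+v+2F\,d\mu^2+2\mu\,d\mu\,dF .
\]
In particular $g$ is smooth across $z=0$. As $\eps|z|\leq\frac14$, we have $\eps^2\beta=o(1)$, $2F|d\mu|^2\leq\frac1{16}$ and $|d\mu||dF|_b\leq\frac14+o(1)$. So $\hat g$ and $g$ lie between $\frac12(e+v)$ and $2(e+v)$.

The metric $\hat g$ is induced by the Lorentzian metric $e+2\,dp\,dq+p^2b$, with new coordinates $p>0$ and $q$, on the common zero set of
\[
\varphi_1=\mu(y)-p,\qquad\varphi_2=pF(z)-q .
\]
The ambient metric is a warped product over a flat base on which $dp$ is null and parallel. By \eqref{eq:warp} its curvature is $p^2\Rm_b$. Its Hessians satisfy $\nabla^2p=0$, $\nabla^2q=pb$ and $\nabla^2(pF)=p\nabla_b^2F$. Thus
\[
\nabla^2\varphi_1=D^2\mu,\qquad\nabla^2\varphi_2=pB,\qquad
\bigl(\langle d\varphi_i,d\varphi_j\rangle\bigr)=\begin{pmatrix}|d\mu|^2&1\\1&\beta\end{pmatrix}.
\]
If $(a^{ij})$ is the inverse of this matrix, the Gauss equation reads $\Rm_{\hat g}=\mu^2\Rm_b+\sum a^{ij}\,\nabla^2\varphi_i\wedge\nabla^2\varphi_j$. That is,
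\[
\Rm_{\hat g}=\mu^2\Rm_b+
\frac{2H\wedge\mu^2B-\eps^2\beta\,H\wedge H-|d\lambda|^2\,\mu^2B\wedge\mu^2B}
{\lambda^2\,(1-\eps^2\beta|d\lambda|^2)} .
\]
The numerator is bounded. We have $\pm\mu^2B\leq\sigma v$ and $\pm2\sigma H\leq\eta e+(\sigma^2/\eta)H^2$. So \eqref{eq:mono} yields
\begin{equation}\label{eq:hat}
\Rm_{\hat g}\geq\mu^2\Rm_b-\lambda^{-2}\bigl(\eta\,e\wedge v+(\sigma^2/\eta)\,Q\wedge v+o(1)\bigr).
\end{equation}

\emph{Step 3: the second term.} We claim that on the same region
\begin{equation}\label{eq:corr}
\Rm_g=\Rm_{\hat g}+\eps^2\bigl(Q\wedge\nabla_b^2P-P\mu^2\Rm_b\bigr)+O(\eps)\lambda^{-2}.
\end{equation}
It suffices to check this at a point $(y_0,z)$ with $z$ in the compact support of $P$. Put $\mu_0=\mu(y_0)$, use the coordinates $y'=(y-y_0)/\mu_0$, and divide $g$, $\hat g$ and $Q$ by $\mu_0^2$. By \eqref{eq:lambda}, the $2$-jets of $\hat g$ and $Q$ at our point now differ by $O(\eps)$ from those of the product metric $g_0=|dy'|^2+b$ and of the parallel tensor $Q_0=|H(y_0)\,dy'|^2+b$. The first variation of $\Rm$ at $g_0$ in the direction $-PQ_0$ is
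\[
Q_0\wedge\nabla_b^2P-P\,\Rm_b .
\]
This follows from \eqref{eq:warp} for each eigendirection of $H(y_0)$, and from the formula for a conformal change of $b$. Curvature is a smooth function of the $2$-jet of the metric. So the rescaled curvatures of $g$ and $\hat g$ differ by $\eps^2$ times this variation, up to $O(\eps^3)$. Scaling back gives \eqref{eq:corr}.

Since $\eps^2b=\lambda^{-2}v$, the terms containing $\sigma$ cancel when we combine \eqref{eq:P}, \eqref{eq:hat} and \eqref{eq:corr}:
\[
\Rm_g\geq(1-\eps^2P)\,\mu^2\Rm_b-\lambda^{-2}\bigl(\eta\,(e+Q)\wedge v+o(1)\bigr).
\]
The first term is nonnegative, and $(e+Q)\wedge v$ is bounded in terms of $C_0$. It remains to choose first $\eta$ and then $\eps$ small.
\end{proof}

\subsection{Tubes}

From now on $V=\R^n$ and $G<\Or_n$ is any finite group. The letter $C$ denotes constants that depend only on $G$.

Let $\LL$ be the set of all intersections of axes of rotations in $G$, including $V$. The letters $K,L,M$ denote elements of $\LL$. Let $L_x$ be the smallest one containing $x\in V$. Then $L_0$ is the smallest of all, and we put $m=\codim L_0$. Let $V_k$ be the complement of all $L$ of codimension greater than $k$. Thus $V_1$ is the complement of the axes. For $k<m$ put $\rho_k=d(\cdot,V\setminus V_k)$.

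Given $L$, we write $x=y+w$ with $y\in L$, $w\in L^\perp$, and $r=|w|$. Define
\[
d_L(y)=\min_{K\not\supset L}d(y,K),\qquad U_L=\{y\in L:d_L(y)>0\},\qquad T_L=\{x:3r<d_L(y)\}.
\]
For $L=L_0$ this means $d_L=\infty$ and $T_L=V$. For $L\neq L_0$ we regularize the minimum in the usual way (compare \cite[Lemma~I.5.18]{Dem}). Fix a smooth probability density $\nu$ supported in $[\frac18,\frac14]$, and put
\[
\lambda_L(y)=\int\min_{K\not\supset L}\bigl(t_K\,d(y,K)\bigr)\prod_{K\not\supset L}\nu(t_K)\,dt_K .
\]
Then $d_L/8\leq\lambda_L\leq d_L/4$. All these definitions are $G$-equivariant.

\begin{lem}\label{lem:tubes}
Let $L$ have codimension $k$, and assume $k<m$ in \textup{(b)--(d)}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $x\in T_L$ and $K\not\supset L$, then $d(x,K)>2d(x,L)$. In particular $L\subset L_x$, and $T_K$ meets $T_L$ only if $K\subset L$ or $L\subset K$.
\item On $U_L$ the function $\lambda_L$ is smooth and satisfies \eqref{eq:lambda} with $C_0=C$.
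\item $\rho_k(x)\leq C\lambda_L(y)+r$ for all $x\in V$.
\item If $M\subsetneq L$ and $x\in T_M$, then $\lambda_L(y)$ is unchanged when the subspaces $K\not\supset M$ are omitted from its definition.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $d(x,K)\geq d_L(y)-r>2r$.

(b) The substitution $s_K=t_Kd(y,K)$ shows that $\lambda_L$ is a smooth homogeneous function of the positive numbers $d(y,K)$. It is $\frac14$-Lipschitz in $y$, as the integrand is. A subspace with $d(y,K)>2d_L(y)$ never attains the minimum, and can be omitted near $y$. The remaining distances are comparable to $\lambda_L(y)$, and $|D^jd(\cdot,K)|\leq Cd(\cdot,K)^{1-j}$ for $j\leq4$. The chain rule gives \eqref{eq:lambda}.

(c) If $K\not\supset L$, then $K\cap L$ has codimension greater than $k$. So $\rho_k(y)\leq d(y,K\cap L)\leq Cd(y,K)$, since the last two distances are norms on $L/(K\cap L)$.

(d) The point $y$ also lies in $T_M$. For $K\not\supset M$, part (a) gives $d(y,K)>2d(y,M)\geq2d_L(y)$.
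\end{proof}

\section{Proof of the main result}

\subsection{The inductive statement}

Let $R_L$ be the group generated by the rotations in $G$ whose axes contain $L$. A \emph{$k$-atlas} consists of a map $\Phi_L:L^\perp\to\R^{\codim L}$ for each $L$ of codimension at most $k$. Writing $\Psi_L(y+w)=(y,\Phi_L(w))$, we require the following.
\begin{enumerate}[label=(A\arabic*)]
\item $\Phi_L$ is homogeneous, subanalytic and norm preserving. It induces a homeomorphism $L^\perp/R_L\to\R^{\codim L}$.
\item For $\gamma\in G$, the map $\Phi_{\gamma L}\circ\gamma$ is $\Phi_L$ followed by an orthogonal map.
\item If $L\subset L_x$, then near $x$ the map $\Psi_L$ is $\Psi_{L_x}$ followed by an analytic local diffeomorphism.
\end{enumerate}
Since $\Psi_V$ is the identity, each $\Psi_L$ is a local diffeomorphism on $V_1$.

For $k<m$, a \emph{$(k,\delta)$-metric} for such an atlas is a $G$-invariant Riemannian metric $g$ on $V_1$ with the following properties.
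\begin{enumerate}[label=(M\arabic*)]
\item Near each $x\in V_k$, it is the pullback under $\Psi_{L_x}$ of a smooth Riemannian metric defined near $\Psi_{L_x}(x)$.
\item $\Rm_g\geq-\delta\rho_k^{-2}$.
\item If $\codim M>k$, then $g=|dy|^2+dr^2+r^2h_M$ on $T_M\cap V_1$. Here $y$ and $r$ refer to $M$, and $h_M$ is a metric on the unit sphere of $M^\perp$ with the axes containing $M$ removed.
\end{enumerate}

\begin{prop}\label{prop:main}
For $1\leq k<m$ and every $\delta>0$ there is a $k$-atlas with a $(k,\delta)$-metric. Moreover, there is an $m$-atlas.
\end{prop}

The atlas may depend on $\delta$. For $k\leq1$ it consists of $\Psi_V$ alone, and we take the Euclidean metric. Now let $2\leq k\leq m$ and $0<\delta\leq\frac12$, and suppose that a $(k-1)$-atlas with a $(k-1,\delta)$-metric $g$ has been constructed. We extend the atlas to a $k$-atlas and, if $k<m$, construct a $(k,C\delta)$-metric for it. Since $C$ depends only on $G$, this proves the proposition.

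\subsection{The links are spheres}

Let $L$ have codimension $k\geq3$. Let $S$ be the unit sphere of $L^\perp$, and put $Y=S/R_L$.

We make $Y$ an orbifold. For $\theta\in S$, let $K$ be the smallest element of $\LL$ containing $L$ and $\theta$. It has codimension less than $k$. By Lemma~\ref{lem:tubes}(a), $K=L_x$ for all $x=y+r\theta\in T_L$ with $r>0$. By (A1), $\Psi_K$ identifies $S/R_K$ with the unit sphere of $(K\cap L^\perp)\times\R^{\codim K}$. The isotropy group $I$ of $\theta$ in $R_L$ contains $R_K$ and preserves $K$. So $I/R_K$ acts effectively on this sphere, and orthogonally by (A2). Near the image of $\theta$ this is an orbifold chart of $Y$ with local group $I/R_K$.

By (A2) and (A3) these charts are analytically compatible, and the stabilizer $\Gamma$ of $L$ in $G$ acts analytically on $Y$. By (M1) and (M3), $h_L$ defines a smooth $\Gamma$-invariant orbifold metric $h$ on $Y$. On $T_L$ we have $\rho_{k-1}=r$ by Lemma~\ref{lem:tubes}(a). Hence (M2) and \eqref{eq:warp} give
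\begin{equation}\label{eq:link}
\Rm_h\geq1-\delta>0
\end{equation}
on a dense set, and so everywhere.

\begin{lem}\label{lem:link}
The orbifold $Y$ has trivial local groups and is simply connected.
\end{lem}

\begin{proof}
Let $Y'\subset Y$ be the open set of points with trivial local group, and let $S'\subset S$ be its preimage. Every rotation in $I$ lies in $R_K$, and $I$ contains no reflection. So $S\setminus S'$ lies in a finite union of subspheres of codimension at least three. It follows that $S'$ is simply connected, and that every rotation in $R_L$ fixes a point of $S'$. The quotient of a simply connected manifold by a finite group generated by elements with fixed points is simply connected \cite{Ar}. Hence $Y'=S'/R_L$ is simply connected.

If $k=3$, then $S'=S$ and we are done. Otherwise Theorem~\ref{thm:BW} and \eqref{eq:link} give $Y\cong S^{k-1}/\Delta$ for a finite group $\Delta<\Or_k$. The preimage of $Y'$ in $S^{k-1}$ is connected, because its complement has codimension at least three. It covers $Y'$ with deck group $\Delta$. Therefore $\Delta$ is trivial.
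\end{proof}

\subsection{The new charts}

Choose one $L$ in each $G$-orbit of elements of $\LL$ of codimension $k$, and let $\Gamma$ be its stabilizer.

If $k\geq3$, then Lemma~\ref{lem:link} and \eqref{eq:link} allow us to apply Lemma~\ref{lem:cap} to $(Y,(1-\delta)^2h)$. If $k=2$, then $R_L$ is cyclic of some order $l$, and $g$ is Euclidean. We then identify the circle $Y=S/R_L$ with $S^1$ by $\phi([e^{i\vartheta}])=e^{il\vartheta}$. Its metric becomes $h=l^{-2}d\vartheta^2$, and we use \eqref{eq:2d}. Either way we obtain an analytic identification $\phi:Y\to S^{k-1}$ under which $\Gamma$ acts orthogonally and $(1-\delta)^2h$ has a cap. Put
\[
\Phi_L(r\theta)=r\,\phi([\theta]),
\]
and put $\Phi_{\gamma L}=\Phi_L\circ\gamma^{-1}$ for $\gamma$ in a set of representatives of the nontrivial cosets in $G/\Gamma$.

Locally, $\theta\mapsto\phi([\theta])$ is the map $\Psi_K|_S$ followed by an analytic local diffeomorphism. This gives (A3). It also shows that the graph of $\Phi_L$ is the cone over a compact subanalytic set, which gives (A1). Property (A2) holds since $\phi$ is equivariant. So we have a $k$-atlas.

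\subsection{The new metric}

Assume $k<m$. For each chosen $L$ put $\lambda=\lambda_L$. Through $\Psi_L$ we regard $T_L/R_L$ as an open subset of $U_L\times\R^k$. It contains $\{r\leq\lambda\}$, and on it $g=e+dr^2+r^2h$.

First we shrink the link. Replace $g$ by
\[
e+dr^2+\omega^2h,\qquad\omega=r\bigl(1-\delta\chi(r/\lambda)\bigr).
\]
This adds a $\lambda$-tensor. For $\lambda/2\leq r\leq\lambda$ we have $\omega\geq\lambda/4$, and Lemma~\ref{lem:tubes}(b) gives $|d\omega|^2\leq1+C\delta$ and $|D^2\omega|\leq C\delta/\lambda$. By \eqref{eq:warp} and \eqref{eq:link}, the curvature operator there is at least $-C\delta\lambda^{-2}$. (For $k=2$ the last term of \eqref{eq:warp} vanishes.) Note that $C$ does not depend on $h$ or on the atlas.

For $r\leq\lambda/2$ the metric is now $e+c$, where $c$ is the cone over $(1-\delta)^2h$. Add the $\lambda$-tensor of Lemma~\ref{lem:glue}. Altogether we have added to $g$ a $\lambda$-tensor $E_L$. The result is smooth on $T_L/R_L$ and satisfies
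\begin{equation}\label{eq:tube}
\Rm\geq-C\delta\lambda^{-2}\qquad\text{for }r\leq\lambda .
\end{equation}

Pull $E_L$ back to $T_L\cap V_1$, and transport it by $G$ to the other subspaces in the orbit of $L$. This is well defined because $E_L$ is $\Gamma$-invariant. The tubes of distinct subspaces of codimension $k$ are disjoint, and each set $\{y\in U_L,\ r\leq\lambda_L(y)\}$ is closed in $V_k$. Extending by zero, we obtain a $G$-invariant metric
\[
g'=g+\sum_{\codim L=k}E_L
\]
on $V_1$. We check that it is a $(k,C\delta)$-metric.

(M1) The set $V_k\setminus V_{k-1}$ is the union of the sets $U_L$ with $\codim L=k$. In their tubes the property follows from the construction and (A3). Near the other points of $V_k$ nothing has changed.

(M2) Suppose that $r\leq\lambda_L(y)$ for some $L$ of codimension $k$. Then $\rho_k\leq C\lambda_L$ by Lemma~\ref{lem:tubes}(c), and we use \eqref{eq:tube}. At any other point $x$, the same lemma gives $\rho_k(x)\leq Cd(x,L)$ for all $L$ of codimension $k$. So $\rho_k(x)\leq C\rho_{k-1}(x)$, and we use (M2) for $g$.

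(M3) Let $\codim M>k$. If $T_L$ meets $T_M$, then $M\subsetneq L$. On $T_M$ we may, by Lemma~\ref{lem:tubes}(d), replace $\lambda_L$ by a function $\lambda$ that is homogeneous and invariant under translations by $M$. Then $\zeta=\Phi_L(w)/\lambda(y)$ and the matrix $H=\lambda D^2\lambda$ are invariant under dilations of $V$ and under translations by $M$. Moreover, $H(y)$ annihilates $M$ and $y$. By \eqref{eq:tensor}, the tensor $E_L$ is therefore invariant under translations by $M$, scales like a Euclidean metric under dilations, and has $M$ and the position vector in its kernel. Such a tensor is $d(\cdot,M)^2$ times the pullback of a tensor on the unit sphere of $M^\perp$. So adding $E_L$ only changes $h_M$.

This proves Proposition~\ref{prop:main}.\qed

\subsection{The if direction}

Let $R=R_{L_0}$ be the normal subgroup generated by all rotations in $G$. Take an $m$-atlas and put $\Psi=\Psi_{L_0}$. Then $\Psi$ is homogeneous and subanalytic. It induces a homeomorphism $V/R\to\R^n$ under which $G/R$ acts orthogonally, by (A2).

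Now let $G$ be a reflection-rotation group. If it contains no reflection, then $G=R$, and $V/G$ is PL homeomorphic to $\R^n$ by Lemma~\ref{lem:pl}.

Suppose that $G$ contains a reflection $s$. The product of two distinct reflections is a rotation, and $R$ preserves orientation. So $G/R$ has order two and is generated by $s$. The orthogonal map of $\R^n$ induced by $s$ is nontrivial. It fixes the image under $\Psi$ of the mirror of $s$. This image contains a hypersurface, since $\Psi$ is a local diffeomorphism on $V_1$. Hence the induced map is a reflection, say in the last coordinate. Apply Lemma~\ref{lem:pl} to $(\Psi_1,\dots,\Psi_{n-1},|\Psi_n|)$, where the $\Psi_i$ are the components of $\Psi$. It shows that $V/G$ is PL homeomorphic to $\R^{n-1}\times\R_{\geq0}$. This completes the proof of the theorem.\qed

\section{Consequences}

In \cite[Section~7]{La} Lange asks for classification-free proofs of three corollaries of his theorem.
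\begin{enumerate}[label=(\roman*)]
\item The isotropy groups of a reflection-rotation group $G$ are reflection-rotation groups.
\item If such a group contains no reflection, then $S^{n-1}/G$ has the integral homology of $S^{n-1}$.
\item If it contains a reflection, then $S^{n-1}/G$ is acyclic.
\end{enumerate}
All three now have such proofs. For (i), the PL manifold $\R^n/G$ looks near the orbit of $x$ like the cone $\R^n/G_x$ near its apex, so the only-if direction applies to $G_x$. For (ii) and (iii), the norm preserving map $\Psi$ identifies $S^{n-1}/G$ with a sphere or a hemisphere.

\end{document}
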